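\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\LB}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
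\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Categorical diagonalization without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diagonalization Theorem of Elias and Hogancamp constructs eigenprojections for a prediagonalizable object of a monoidal homotopy category, provided that the eigenvalues are invertible and their ratios are small. We remove both hypotheses. In a triangulated monoidal category with countable direct sums, every invertible prediagonalizable object with dualizable eigenvalues is diagonalizable. An arbitrary prediagonalizable object with locally free eigenvalues is diagonalizable if and only if the subcategory it generates has no nonzero tensor-nilpotent object. For bounded above complexes we give a necessary and sufficient condition for tight diagonalizability. It holds whenever the eigenvalues, which may be any finite sums of shifts of the identity, have distinct Poincar\'e polynomials. No commutativity is assumed of the eigencones.
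\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper determines when a prediagonalizable functor is diagonalizable. Both notions are due to Elias and Hogancamp \cite{EH}. In their theory an operator is replaced by an object $F$ of a triangulated monoidal category, and an eigenvalue by a morphism $\al_i\colon\la_i\to F$ from a scalar object. The equation $\prod_i(f-\kappa_i)=0$ becomes
\[
\bigotimes_i\Cone(\al_i)\simeq 0,
\]
and the problem is to pass from this equation to a decomposition of the identity into eigenprojections.

Their solution categorifies Lagrange interpolation. It expands $(\kappa_i-\kappa_j)^{-1}$ as a geometric series, so it needs each $\la_i$ to be invertible and each ratio $\la_i\la_j^{-1}$ with $i>j$ to be \emph{small}. In \cite[\S6.5]{EH} they leave open how to treat non-invertible eigenvalues, and how to characterize the diagonalizable objects among the prediagonalizable ones.

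We answer both questions for locally free eigenvalues, in the presence of countable direct sums. Our method does not invert $\kappa_i-\kappa_j$. We study the tensor ideals generated by the cones of the $\al_i$, and obtain the projections as mapping telescopes. The only obstruction is the categorical analog of a Jordan block, and it vanishes when $F$ is invertible. We then determine when this construction yields a tight diagonalization by bounded above complexes, with no infinite sums adjoined.

\subsection{Structure of the paper}

Part 1 states the theorems (\S\ref{sec:summary}) and discusses examples, limitations and earlier work (\S\ref{sec:examples}). Part 2 contains the proofs. In \S\ref{sec:ideals} we collect results on ideals and nilpotent morphisms, and in \S\ref{sec:eigenideals} we apply them to eigencones. The eigenprojections are constructed in \S\ref{sec:diag}. Finally, \S\ref{sec:bounded} treats boundedness and tightness.

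\part{Extended Introduction}

\section{Summary of the results}\label{sec:summary}

\subsection{Eigenmaps and diagonalizations}

Let $\AC$ be a triangulated monoidal category \cite[\S4.6]{EH}. We abbreviate $X\ot Y$ to $XY$, and $f\ot\Id_X$ to $fX$. We say that $\AC$ \emph{has countable sums} if countable coproducts exist and are preserved by $\ot$ in each variable.

Fix a category of scalars \cite[\S6.1]{EH}, that is, an essentially small additive symmetric monoidal category with an additive braided monoidal functor to the Drinfeld center of $\AC$. Its objects, and their images in $\AC$, are called \emph{scalars}. Thus $\la X\cong X\la$ naturally in $X$, for each scalar $\la$. A scalar is \emph{invertible} or \emph{dualizable} if it is so in the category of scalars.

Throughout, $F$ is an object of $\AC$, and we are given morphisms from scalars
\[
\al_i\colon\la_i\to F,\qquad \La_i:=\Cone(\al_i)\qquad(0\le i\le r).
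\]
We refer to $\al_i$, $\la_i$ and $\La_i$ as eigenmaps, eigenvalues and eigencones. A nonzero object $M$ with $\La_iM\simeq0$ is an \emph{$\al_i$-eigenobject}. The family $\{\al_i\}$ is a \emph{prespectrum}, and $F$ is \emph{prediagonalizable}, if the following hold \cite[\S6.3]{EH}.
\begin{itemize}
\item[(PD1)] The tensor product of all the $\La_i$ vanishes, in every order.
\item[(PD2)] No proper subfamily satisfies (PD1).
\item[(PD3)] Every word in the $\La_i$ which uses each of them at least once vanishes.
\end{itemize}

\begin{definition}\label{def:diag}
A \emph{diagonalization} of $F$ is a finite sequence of pairs $(\PB_k,\beta_k)$, $0\le k\le m$, where $\PB_k\in\AC$ is nonzero and $\beta_k$ is a morphism from a scalar to $F$, such that:
\begin{enumerate}
\item $\PB_k\PB_l\simeq0$ for $k\ne l$;
\item $\Cone(\beta_k)\PB_k\simeq0\simeq\PB_k\Cone(\beta_k)$;
\item there are distinguished triangles $\Gamma_{k+1}\to\Gamma_k\to\PB_k\to\Gamma_{k+1}[1]$ with $\Gamma_0=\one$ and $\Gamma_{m+1}\simeq0$.
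\end{enumerate}
\end{definition}

Conditions (1) and (3) imply $\PB_k\PB_k\simeq\PB_k$. In a homotopy category, (3) says that $\one$ is a convolution with layers $\PB_k$. So this is the definition of \cite[\S6.4]{EH}, with the partial order refined to a total order.

The Diagonalization Theorem \cite[Theorem 8.1]{EH} concerns a prespectrum in a monoidal homotopy category. It produces a diagonalization $(\PB_i,\al_i)$, which is moreover tight (see \S\ref{subsec:introbounded}), when the $\la_i$ are invertible and $\la_i\la_j^{-1}$ is small for $i>j$. Smallness of $\mu$ means that $\bigoplus_{n\ge0}\mu^nX$ and $\prod_{n\ge0}\mu^nX$ exist and agree for all $X$.

\subsection{Invertible objects}

The motivating examples of \cite{EH}, the full twists, are invertible. For such objects we need no relation at all among the eigenvalues, which may even coincide.

\begin{theorem}\label{thm:A}
Suppose that $\AC$ has countable sums, that $F$ is invertible, and that the $\la_i$ are dualizable. If $\La_0\La_1\cdots\La_r\simeq0$, then there are objects $\PB_0,\dots,\PB_r$ such that the pairs $(\PB_i,\al_i)$ with $\PB_i\not\simeq0$ form a diagonalization of $F$. If $\{\al_i\}$ is a prespectrum, then every $\PB_i$ is nonzero.
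\end{theorem}

\subsection{The general criterion}

An operator $f$ over a field $\Bbbk$ is diagonalizable exactly when it is killed by a product of linear factors and the ring $\Bbbk[f]$ is reduced. This is the statement we categorify.

\begin{definition}
Let $\gen F$ be the smallest thick subcategory of $\AC$ containing $\mu F^{\ot n}$ for every dualizable scalar $\mu$ and every $n\ge0$. It is a monoidal subcategory. A triangulated monoidal category is \emph{reduced} if $XX\simeq0$ implies $X\simeq0$.
\end{definition}

\begin{definition}\label{def:free}
A scalar is \emph{split of rank $n\ge0$} if it is a direct sum of $n$ invertible scalars. A dualizable scalar $\la$ is \emph{locally free of rank $n$} if there are morphisms $\varphi_1,\dots,\varphi_c$ in $\AC$, from split scalars of rank $n$ to $\la$, with $\Cone(\varphi_1)\cdots\Cone(\varphi_c)\simeq0$. We fix such an $n$ and write $n=\rk\la$.
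\end{definition}

Split scalars are locally free. This covers all invertible scalars, and all finite sums of shifts of $\one$. A vector bundle of constant rank on a quasi-projective variety is a locally free scalar in the derived category.

\begin{theorem}[Diagonalization Criterion]\label{thm:B}
Suppose that $\AC$ has countable sums and that the $\la_i$ are locally free. For any $F\in\AC$ the following are equivalent.
\begin{enumerate}
\item $F$ has a diagonalization whose eigenmaps are among the $\al_i$.
\item $\La_0\La_1\cdots\La_r\simeq0$, and $\gen F$ is reduced.
\end{enumerate}
If they hold, and the $\al_i$ are numbered in any way such that $\rk\la_0\ge\dots\ge\rk\la_r$, then the conclusions of Theorem \ref{thm:A} hold.
\end{theorem}

In particular, for a prediagonalizable object with locally free eigenvalues, diagonalizability is a property of $\gen F$ and does not depend on the prespectrum. The implication (1)$\Rightarrow$(2) holds without countable sums.

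\subsection{Bounded above complexes}\label{subsec:introbounded}

Let $\BC$ be an essentially small additive monoidal category, possibly with a grading shift $(1)$, and consider $\KC^-(\BC)$. The scalars are now the finite direct sums of shifts $\one[a](b)$, with the Koszul sign rule for the homological degree. For $\la=\bigoplus_k\one[-e_k](b_k)$ put
\[
p_\la(t)=\sum_kt^{e_k},\qquad \rk\la=p_\la(1),\qquad\deg\la=\sum_ke_k.
\]
We call $p_\la$ the \emph{Poincar\'e polynomial} of $\la$. Let $\BC^\oplus$ be the category of formal countable direct sums of objects of $\BC$, with $\Hom(\bigoplus_ia_i,\bigoplus_jb_j)=\prod_i\bigoplus_j\Hom(a_i,b_j)$.

A diagonalization $(\PB_i,\al_i)$ in $\KC^-(\BC)$ is \emph{tight} if
\[
\La_iM\simeq0\iff\PB_iM\simeq M
\]
for every additive $\BC$-module category $\VC$ and every $M\in\KC^-(\VC)$.

\begin{theorem}\label{thm:C}
Let $F\in\KC^-(\BC)$, and let $\{\al_i\}$ satisfy \textup{(PD1)} and \textup{(PD2)}. Number the $\al_i$ so that the pairs $(\rk\la_i,\deg\la_i)$ weakly decrease in lexicographic order.
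\begin{enumerate}
\item There is a diagonalization $(\PB_i,\al_i)_{0\le i\le r}$ in $\KC^-(\BC^\oplus)$ if and only if $\gen F$ is reduced. This is always the case if $F$ is invertible.
\item There is a tight diagonalization $(\PB_i,\al_i)_{0\le i\le r}$ in $\KC^-(\BC)$ if and only if no two of the $\al_i$ have a common eigenobject in $\KC^-(\BC^\oplus)$.
\item The condition in \textup{(2)} holds if the polynomials $p_{\la_i}$ are pairwise distinct.
\end{enumerate}
\end{theorem}

The theorem of Elias and Hogancamp, in the form recalled and used in \cite[Theorem 1.3]{EH2} and \cite{EJ}, is the case of (3) in which the $p_{\la_i}$ are distinct powers of $t$. Part (3) allows, for instance, the four eigenvalues $0$, $\one$, $\one\oplus\one$ and $\one[2]\oplus\one[-2]$ to occur together.

\begin{remark}
Tightness is phrased in \cite{EH} for all triangulated module categories, but the proof there uses that the action respects locally finite convolutions. Some restriction of this kind is needed. In the example of \cite[\S1.5]{EH}, the doubly infinite complex of free $\Z[x]/(x^2-1)$-modules with differentials $x-1$ and $x+1$ is an eigenobject for both eigenmaps.
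\end{remark}

\section{Examples and context}\label{sec:examples}

\subsection{Example: coincident and non-invertible eigenvalues}

Let $R=\Z[\sqrt{-5}]$, let $\BC$ be the category of finitely generated projective $R$-modules, and let $F$ be the non-principal ideal $(2,1+\sqrt{-5})$. Its two generators give maps $\al_0,\al_1\colon R\to F$ whose cones have disjoint supports. So $F$ is diagonalizable in $\KC^-(\BC^\oplus)$, although its two eigenvalues are equal.

The passage to $\BC^\oplus$ cannot be avoided here. In a diagonalization in $\KC^-(\BC)$, some $\PB_k$ has nonzero generic fiber. By Nakayama's lemma it has nonzero fiber at every prime. Orthogonality then leaves no room for other projections, so $\PB_k\simeq R$ and $F$ would be free.

For non-invertible eigenvalues, let $F$ be the rank $n$ tautological quotient of $\mathcal O^N$ on a Grassmannian. The coordinate maps $\mathcal O^n\to F$ satisfy Theorem \ref{thm:B}(2) in the derived category of quasi-coherent sheaves. For unequal ranks, take $F=\Z[1/2]$ in $D(\Z)$, with eigenmaps $\Z\to F$ and $0\to F$. Here the order by decreasing rank is forced, since $\Hom(\Z[1/2],\Z)=0$.

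\subsection{Related non-examples}

Let $\BC$ be the category of $2\times2$ matrices of finite dimensional rational vector spaces. Its simple objects $E_{ab}$ multiply like matrix units, and $\one=E_{11}\oplus E_{22}$.

\begin{example}
Let $F=\one\oplus E_{12}$, let $\al_0\colon\one\to F$ be the inclusion, and let $\al_1=2\al_0$. Both eigencones are $E_{12}$, which has square zero. Hence $F$ is prediagonalizable, but $\gen F$ is not reduced and $F$ is not diagonalizable. So Theorem \ref{thm:A} fails if $F$ is merely dualizable.
\end{example}

\begin{example}
Let $F=E_{11}\oplus E_{22}[-2]\oplus E_{12}$, with the evident maps $\al_0\colon\one\to F$ and $\al_1\colon\one[-2]\to F$. Then $\La_0\La_1\simeq0$, while $\La_1\La_0$ is nonzero with square zero. So in Theorem \ref{thm:C} it is not enough to assume (PD1) for one order.
\end{example}

\begin{example}
Now take the symmetric monoidal category with two simple objects $\one$ and $N$, where $NN=0$, and declare all its objects to be scalars. Let $F=\one$, and let $\al_0=\al_1$ be the projection $\one\oplus N\to\one$. Then $\La_0\La_1\simeq0$, but a diagonalization with these eigenmaps would force $N\simeq0$. So Theorem \ref{thm:A} needs its hypothesis on the eigenvalues.
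\end{example}

\subsection{What is not proved}

We do not treat the mixed eigenmaps of \cite[\S9.1]{EH}. We do not characterize the objects with a non-tight diagonalization in $\KC^-(\BC)$ itself. Finally, \cite[Theorem 8.1]{EH} also allows kinds of smallness other than the homological one. In those situations we neither reprove its tightness assertion nor dispense with countable sums. We do show that its hypothesis (PD3) is redundant (Remark \ref{rmk:PD3}).

\subsection{Connections to previous work}

The closest results are the Diagonalization Theorem and the Relative Diagonalization Theorem \cite[Theorems 8.1 and 8.2]{EH}. The latter permits some coincident eigenvalues, given an auxiliary idempotent decomposition. It still requires invertible eigenvalues, and smallness along chains. Gorsky, Negu\c{t} and Rasmussen \cite{GNR} interpret eigenmaps with invertible eigenvalues as homogeneous coordinates on a projective space. That picture suggests treating the quotients of $\gen F$ by the eigencones as affine charts, as we do.

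Idempotents obtained as infinite tensor powers go back to Rozansky \cite{Roz}; see also \cite[\S3.7]{EH}. Our telescopes are close to Hogancamp's infinite powers of the cone of a counit \cite{Hog}. In rigidly compactly generated categories, idempotents attached to thick ideals were constructed by Rickard \cite{Ric} and Balmer--Favi \cite{BF}; see \cite{CV} for the noncommutative case. For a compact $F$ in such a category which is also symmetric, the existence of eigenprojections follows from \cite{BF}. This includes the ideal and the Grassmannian above, which serve only as illustrations. Lemma \ref{lem:nil} is a one-sided form of lemmas of Balmer \cite{Bal}. The proof of Proposition \ref{prop:rank} follows the usual pattern of localizing at a prime tensor ideal.

The main new steps are Propositions \ref{prop:invertible} and \ref{prop:units}. They derive from the eigenmaps the properties which rigidity and symmetry would otherwise supply. The boundedness argument of \S\ref{sec:bounded} extends the periodicity of the projectors of \cite{EH}, with a determinant in place of the ratio of two eigenmaps.

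\part{Diagonalization without Smallness}

\section{Ideals and nilpotent morphisms}\label{sec:ideals}

In this section $\UC$ is an essentially small triangulated monoidal category with a category of scalars. An \emph{ideal} is a thick subcategory stable under tensoring with any object on either side, and $(X)$ is the ideal generated by $X$. The Verdier quotient by an ideal $\JC$ is again a triangulated monoidal category with the same scalars. A morphism \emph{vanishes modulo $\JC$} if it is zero in $\UC/\JC$. Equivalently, it factors through an object of $\JC$.

Each statement has a \emph{mirror image}, obtained by reversing $\ot$, and a \emph{dual}, obtained by reversing the arrows.

\subsection{Morphisms out of the identity}

For $s\colon\one\to G$ write $s^n\colon\one\to G^n$ for the tensor power. Let $\Nil(s)$ be the full subcategory of those $X$ with $s^nX=0$ for some $n$. We use the same notation for morphisms $G\to\one$.

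\begin{lemma}\label{lem:nil}
\leavevmode
\begin{enumerate}
\item Let $w$ be a tensor product of morphisms out of $\one$, and let $w'$ be obtained by omitting some factors. Then $w'X=0$ implies $wX=0$, and $Xw'=0$ implies $Xw=0$.
\item $\Nil(s)$ is thick and is stable under tensoring on the right.
\item If $G$ is an invertible scalar, then $\Cone(s)\in\Nil(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $w=w''\circ w'$, where $w''$ inserts the omitted factors.

(2) Only closure under extensions needs proof. Let $X\to Y\to Z\to X[1]$ be distinguished, with $s^nX=0$ and $s^mZ=0$. Then $s^mY$ lifts along $G^mX\to G^mY$, and $G^ms^nY$ kills the latter map. So $s^{m+n}Y=(G^ms^nY)\circ(s^mY)=0$.

(3) The maps $sG$ and $Gs$ differ by the braiding of $GG$. As $GG$ is invertible, this automorphism has the form $GGu$ with $u$ an automorphism of $\one$. Hence $sG=(Gs)\circ(Gu)$. Consider the triangle $\one\xrightarrow{s}G\xrightarrow{\pi}C\xrightarrow{\partial}\one[1]$. We have $(sC)\circ\pi=(G\pi)\circ(sG)=0$, so $sC=h\circ\partial$ for some $h$. Then
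\[
s^2C=(Gh)\circ(G\partial)\circ(sC)=(Gh)\circ(s\,\one[1])\circ\partial=0.\qedhere
\]
\end{proof}

\subsection{Affine categories}

The next lemma is familiar when $X$ has a dual. We give a proof which does not need dualizable objects to be closed under cones.

\begin{lemma}\label{lem:retract}
Suppose that $\UC$ is generated, as a thick subcategory, by objects with left and right duals in $\UC$. Then for each $X\in\UC$ there is a morphism $e\colon CX\to\one$ such that $Xe\colon XCX\to X$ is a split epimorphism.
\end{lemma}

\begin{proof}
Consider the category of pairs $(C,\,e\colon CX\to\one)$, where a morphism $(C,e)\to(C',e')$ is a map $u\colon C\to C'$ with $e'\circ(uX)=e$. It is filtered. Indeed, two pairs map to their direct sum, and if $u,u'$ are parallel morphisms then $e'$ extends to $\Cone(u-u')X$. Define
\[
\theta_{Y,Z}\colon\colim_{(C,e)}\Hom(Y,ZC)\to\Hom(YX,Z),\qquad f\mapsto(Ze)\circ(fX).
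\]
For $Z=\one$ this is bijective, since a presheaf is the colimit of representables over its category of elements. By adjunction it is bijective for each $Z$ with duals, and shifts of such objects have duals. Both sides are homological functors of $Z$. By the five lemma $\theta_{Y,Z}$ is always bijective. Now take a preimage of $\Id_X$ under $\theta_{\one,X}$.
\end{proof}

\begin{definition}
We call $\UC$ \emph{affine} if it is generated, as a thick subcategory, by the dualizable scalars.
\end{definition}

Quotients of affine categories are affine. In an affine category, every thick subcategory stable under the dualizable scalars is an ideal. In particular $\Nil(s)$ is an ideal, and $(X)$ is the thick subcategory generated by the objects $\mu X$ with $\mu$ a dualizable scalar.

\begin{lemma}\label{lem:affine}
Let $\UC$ be affine. If $XY\simeq0$, then $\Hom(B,A)=0$ for all $A\in(X)$ and $B\in(Y)$. In particular $\UC$ is reduced.
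\end{lemma}

\begin{proof}
By the description of $(X)$ and $(Y)$, every object of $(X)$ times every object of $(Y)$ is zero. Let $f\colon B\to A$, and choose $e\colon CB\to\one$ with $Be$ a split epimorphism. Then $f\circ(Be)=(Ae)\circ(fCB)$ factors through $ACB\simeq0$, so $f=0$. For the last claim take $A=B=X=Y$.
\end{proof}

\subsection{Ranks}

Over a nonzero commutative ring, a map $R^n\to R^m$ with $n\ge m$ has a left inverse only if $n=m$ and it is invertible. We need the following version of this fact.

\begin{proposition}\label{prop:rank}
Let $\UC$ be affine. Let $y\colon V\to W$ be a morphism in $\UC$ between locally free scalars of ranks $n$ and $m$.
\begin{enumerate}
\item Suppose $s\colon\one\to G$ satisfies $Vs=z\circ y$ for some $z\colon W\to VG$. If $n=m$ then $\Cone(y)\in\Nil(s)$. If $n>m$ then $\one\in\Nil(s)$.
\item Suppose $t\colon G\to\one$ satisfies $Wt=y\circ z$ for some $z\colon WG\to V$. If $n=m$ then $\Cone(y)\in\Nil(t)$.
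\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1). Put $X=\Cone(y)$ if $n=m$, and $X=\one$ if $n>m$. Suppose that $s^NX\ne0$ for all $N$. By Zorn's lemma there is an ideal maximal among those modulo which no $s^NX$ vanishes. Replace $\UC$ by the quotient. We still have $s^NX\neq0$ for all $N$, and now
\begin{equation}\label{eq:max}
\text{for every nonzero ideal $\JC$, some $s^NX$ factors through an object of $\JC$.}
\end{equation}

First we show that $V$ and $W$ are split. Suppose $X_1X_2\simeq0$ with $X_1,X_2$ nonzero. By \eqref{eq:max}, some $s^NX$ factors through $B\in(X_2)$, and some $s^{N'}X$ factors through $A\in(X_1)$. Then $s^{N+N'}X=(G^Ns^{N'}X)\circ(s^NX)$ factors through a morphism $B\to G^NA$. This is zero by Lemma \ref{lem:affine}, a contradiction. So $\UC$ has no zero divisors. By Definition \ref{def:free}, $V$ and $W$ are isomorphic in $\UC$ to split scalars of ranks $n$ and $m$.

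Now $y$ is a matrix of morphisms between invertible scalars. By Gaussian elimination it is isomorphic to $y''\oplus y'$, where $y''$ is an isomorphism between split scalars of equal rank, and no entry of $y'\colon V'\to W'$ is invertible. The rank of $V'$ is positive, since otherwise $n=m$ and $X\simeq0$. Let $g$ be an invertible summand of $V'$, with inclusion $\iota\colon g\to V$ and projection $p\colon V\to g$. Then
\[
gs=(pG)\circ(Vs)\circ\iota=(pG)\circ z\circ y\circ\iota.
\]
Tensoring with $g^{-1}$ expresses $s$ as a finite, possibly empty, sum
\[
s=\sum_bz_b\circ a_b,
\]
where each $a_b$ is a non-invertible morphism from $\one$ to an invertible scalar.

By Lemma \ref{lem:nil}(3), $\Nil(a_b)$ is a nonzero ideal. By \eqref{eq:max} there are $M,N$ with $(a_b^M\ot s^N)X=0$ for all $b$. For large $K$, every word $w$ of length $K$ in the $a_b$ contains some letter $M$ times. So $(w\ot s^N)X=0$ by Lemma \ref{lem:nil}(1). Expanding $s^K$ gives $s^{K+N}X=0$, a contradiction.

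We used only that $V$ and $W$ become split, of ranks $n$ and $m$, in every nonzero quotient without zero divisors. This property is self-dual, so the dual argument proves (2).
\end{proof}

\section{The ideals of the eigencones}\label{sec:eigenideals}

We return to $F$ and $\al_0,\dots,\al_r$, and assume that the $\la_i$ are dualizable. This section uses no infinite sums.

\subsection{Basic properties}

Put $\TC=\gen F$. Let $\IC_i$ be the thick subcategory generated by the objects $\mu\La_i^n$, where $\mu$ is a dualizable scalar and $n\ge1$. For a set $S$ of indices put $\IC_S=\bigcap_{j\in S}\IC_j$, with $\IC_\emptyset=\TC$. An object killed by $\La_i$, on either side, is killed by $\IC_i$ on that side.

\begin{lemma}\label{lem:chart}
$\IC_i$ is an ideal of $\TC$, and $\TC/\IC_i$ is affine.
\end{lemma}

\begin{proof}
The thick subcategory generated by the $\mu\La_i^n$ with $n\ge0$ is monoidal and contains $F$. So it equals $\TC$, and both claims follow.
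\end{proof}

\begin{lemma}\label{lem:filtration}
Let $\NC_k=\{X\in\TC\mid\La_0\cdots\La_kX\simeq0\}$, with $\NC_{-1}=0$. Then
\[
\TC\NC_k\subset\NC_k,\qquad\IC_k\NC_k\subset\NC_{k-1}\subset\NC_k.
\]
In particular, if $\La_0\cdots\La_r\simeq0$ then $\IC_0\IC_1\cdots\IC_r=0$.
\end{lemma}

\begin{proof}
Each $\NC_k$ is thick and stable under dualizable scalars, and $X\in\NC_k$ if and only if $\La_kX\in\NC_{k-1}$. Suppose inductively that $\TC\NC_{k-1}\subset\NC_{k-1}$. Then $\La_k\NC_{k-1}\subset\NC_{k-1}$, so $\NC_{k-1}\subset\NC_k$. Also $\IC_k\NC_k\subset\NC_{k-1}$, as one checks on generators. For $X\in\NC_k$, the object $FX$ is an extension of $\la_kX$ and $\La_kX$, which both lie in $\NC_k$. Hence $\TC\NC_k\subset\NC_k$. The last claim is the case $\one\in\NC_r$.
\end{proof}

\begin{remark}\label{rmk:PD3}
Applying the lemma to every order of the indices shows that (PD1) implies (PD3).
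\end{remark}

\begin{proposition}\label{prop:reduced}
The following are equivalent.
\begin{enumerate}
\item $\IC_0\cap\dots\cap\IC_r=0$.
\item $\La_0\cdots\La_r\simeq0$, and $\TC$ is reduced.
\end{enumerate}
They hold if $F$ has a diagonalization whose eigenmaps are among the $\al_i$.
\end{proposition}

\begin{proof}
Assume (1). The product $\La_0\cdots\La_r$ lies in every $\IC_i$, so it vanishes. If $XX\simeq0$, then $X$ lies in every $\IC_i$ by Lemmas \ref{lem:affine} and \ref{lem:chart}, so $X\simeq0$.

Assume (2). If $X$ lies in every $\IC_i$, then $X^{r+1}\simeq0$ by Lemma \ref{lem:filtration}, so $X\simeq0$.

Finally, given a diagonalization, an object $X$ lying in every $\IC_i$ kills every $\PB_k$. So it kills $\one$.
\end{proof}

Note that (1) does not depend on the numbering of the eigenmaps.

\subsection{The invertible case}

\begin{proposition}\label{prop:invertible}
Suppose that $F$ is invertible in $\AC$ and $\La_0\cdots\La_r\simeq0$. Then $F^{-1}\in\TC$, and $\IC_0\cap\dots\cap\IC_r=0$.
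\end{proposition}

\begin{proof}
Tensoring with $F$ is an exact autoequivalence of $\AC$. So the essential images $F\NC_k$ and $F^2\NC_k$ are thick. We prove by induction that $F\NC_k=\NC_k$. Suppose this holds for $k-1$, so that $F\NC_k$ and $F^2\NC_k$ both contain $\NC_{k-1}$. For $X\in\NC_k$ consider the triangle
\begin{equation}\label{eq:eigentriangle}
\la_kX\to FX\to\La_kX\to\la_kX[1],\qquad\La_kX\in\NC_{k-1}.
\end{equation}
It shows that $\la_k\NC_k\subset F\NC_k$. Since $\la_k$ is central, $\la_k^2\NC_k\subset F^2\NC_k$. Now $\la_kX$ is a summand of $\la_k^2\la_k^\vee X$, so $\la_kX\in F^2\NC_k$. By \eqref{eq:eigentriangle} again $FX\in F^2\NC_k$, that is, $X\in F\NC_k$. This completes the induction.

Since $\NC_r=\TC$, we get $F^{-1}\in\TC$. So the generators $\mu F^{\ot n}$ have duals in $\TC$, and Lemma \ref{lem:retract} applies to $\TC$. Thus any $X\in\TC$ is a summand of $XCX$ for some $C\in\TC$, and hence of $X(CX)^r$. If $X$ lies in every $\IC_i$, this product vanishes by Lemma \ref{lem:filtration}.
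\end{proof}

\subsection{Local units}

Let $\Sigma_i$ be the class of morphisms $\one\to G$ in $\TC$ which are invertible modulo $\IC_i$. Let $\Sigma_i'$ be the analogous class of morphisms $G\to\one$. Both are closed under $\ot$. An element $s\in\Sigma_i$ with $sX=0$ is the analog of $1-e$, where $e$ lies in an ideal of a ring and $ex=x$. We now construct such elements for general $F$. In this subsection the $\la_i$ are locally free.

\begin{lemma}\label{lem:onechart}
If $\rk\la_i=\rk\la_j$ and $X\in\IC_i$, then there are $s\in\Sigma_i$ and $t\in\Sigma_i'$ such that $sX$ and $tX$ vanish modulo $\IC_j$. If $\rk\la_i>\rk\la_j$, then some $s\in\Sigma_i$ itself vanishes modulo $\IC_j$.
\end{lemma}

\begin{proof}
Consider the triangle $\La_i[-1]\xrightarrow{\partial}\la_i\xrightarrow{\al_i}F\xrightarrow{\pi}\La_i$. Let
\[
\varepsilon\colon\la_i^\vee\La_i[-1]\to\one,\qquad\eta\colon\one\to\la_j^\vee\La_i
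\]
be adjoint to $\partial$ and to $\pi\circ\al_j$. Let $s\colon\one\to\Cone(\varepsilon)$ and $t\colon\Cone(\eta)[-1]\to\one$ be the canonical maps. Then $s\in\Sigma_i$ and $t\in\Sigma_i'$.

From $s\circ\varepsilon=0$ we get $(\la_is)\circ\partial=0$, so $\la_is=z\circ\al_i$ for some $z$. From $\eta\circ t=0$ we get $\pi\circ\al_j\circ(\la_jt)=0$, so $\al_j\circ(\la_jt)=\al_i\circ z'$ for some $z'$. In the affine category $\TC/\IC_j$ put $y=\al_j^{-1}\circ\al_i$. Its cone is $\La_i$, and
\[
\la_is=(z\circ\al_j)\circ y,\qquad\la_jt=y\circ z'.
\]
Apply Proposition \ref{prop:rank}. If the ranks agree, the ideals $\Nil(s)$ and $\Nil(t)$ of $\TC/\IC_j$ contain $\La_i$, and hence $X$. If $\rk\la_i>\rk\la_j$, then $\Nil(s)$ contains $\one$. In either case, replace $s$ and $t$ by tensor powers.
\end{proof}

A morphism which vanishes modulo two ideals need not vanish modulo their intersection. The next proposition gets around this.

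\begin{proposition}\label{prop:units}
Suppose that $\rk\la_j\le\rk\la_i$ for all $j\in S$. For every $X\in\IC_i$ there is $s\in\Sigma_i$ such that $sX$ vanishes modulo $\IC_S$.
\end{proposition}

\begin{proof}
First consider only indices whose eigenvalues have one fixed rank. We prove the following by induction on $|S|$.
\begin{quote}
$(*_S)$\quad For every $i$ and every $X\in\IC_i$, there are $s\in\Sigma_i$ and $t\in\Sigma_i'$ such that $sX$ and $tX$ vanish modulo $\IC_S$.
\end{quote}
The case $S=\emptyset$ is trivial. Assume $(*_S)$ and let $k\notin S$. Put $\IC=\IC_k$ and $\JC=\IC_S$, and work in $\TC/(\IC\cap\JC)$. There $\IC$ and $\JC$ are ideals with zero intersection, so $\IC\JC=0=\JC\IC$. In particular, if $Z\in\JC$, then $sZ$ and $tZ$ are invertible for all $s\in\Sigma_k$ and $t\in\Sigma_k'$.

\emph{Step 1: $\Hom(Z,A'A)=0$ for $Z\in\JC$ and $A,A'\in\IC$.} By $(*_S)$ there is $t\colon G\to\one$ in $\Sigma_k'$ such that $tA'$ factors through $\JC$. Then $tA'A=0$. For $f\colon Z\to A'A$ we have $f\circ(tZ)=(tA'A)\circ(Gf)=0$, so $f=0$.

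\emph{Step 2: $\Hom(A,Z)=0$ for $A\in\IC$ and $Z\in\JC$.} By $(*_S)$ there is $s\colon\one\to G$ in $\Sigma_k$ such that $sA$ factors as
\[
A\xrightarrow{\ u\ }Z_0\xrightarrow{\ v\ }GA,\qquad Z_0\in\JC.
\]
The cone of $sA$ is $\Cone(s)A$, with $\Cone(s)\in\IC$. So by Step 1 we have $v=(sA)\circ w$ for some $w\colon Z_0\to A$. Thus
\[
(sA)\circ(\Id_A-w\circ u)=0.
\]
The cone of $\Id_A-w\circ u$ lies in $\IC$, because $A$ does. It also lies in $\JC$, because $w\circ u$ vanishes modulo $\JC$. So this cone is zero, and therefore $sA=0$. For $f\colon A\to Z$ we get $(sZ)\circ f=(Gf)\circ(sA)=0$, so $f=0$.

\emph{Step 3.} Let $X\in\IC_i$. By Lemma \ref{lem:onechart} and $(*_S)$, choose $s_1\colon\one\to G_1$ and $s_2\colon\one\to G_2$ in $\Sigma_i$ such that $s_1X$ factors through $\IC$ and $s_2X$ factors through $\JC$. Choose $t_1\colon H_1\to\one$ and $t_2\colon H_2\to\one$ in $\Sigma_i'$ in the same way. Each of
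\[
(s_1\ot s_2)X=(G_1s_2X)\circ(s_1X),\qquad(t_2\ot t_1)X=(t_2X)\circ(H_2t_1X)
\]
factors through a morphism from an object of $\IC$ to an object of $\JC$. Both vanish by Step 2. This proves $(*_{S\cup\{k\}})$.

In general, let $S'\subset S$ consist of the indices $j$ with $\rk\la_j=\rk\la_i$. Choose $s'\in\Sigma_i$ such that $s'X$ factors through some $Y'\in\IC_{S'}$. For $j\in S\smallsetminus S'$, Lemma \ref{lem:onechart} gives $s_j\in\Sigma_i$ which factors through some $Y_j\in\IC_j$. Put $s=(\bigotimes_js_j)\ot s'$. Then $sX$ factors through $(\bigotimes_jY_j)Y'\in\IC_S$.
\end{proof}

\section{The diagonalization theorems}\label{sec:diag}

In this section $\AC$ has countable sums and the $\la_i$ are dualizable.

\subsection{Telescopes}

The \emph{telescope} of a sequence $X_0\to X_1\to\cdots$ is the cone of $\Id-\mathrm{shift}$ on $\bigoplus_nX_n$. If all the maps are invertible, then so is the canonical map from $X_0$ to the telescope. If every composite of $N$ consecutive maps is zero, then the telescope is zero. Exact functors which preserve countable sums preserve telescopes. This applies to tensoring with an object, and to the Verdier quotient by a thick subcategory closed under countable sums \cite[\S\S1.6, 3.2]{Nee}.

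For an ideal $\JC\subset\TC$, let $\widehat\JC$ be the smallest thick subcategory of $\AC$ which contains $\JC$ and is closed under countable sums. If $\JC_1\JC_2\subset\JC_3$ then $\widehat\JC_1\widehat\JC_2\subset\widehat\JC_3$. So $\widehat\TC$ is monoidal, and each $\widehat\JC$ is an ideal in it.

\subsection{The eigenprojections}

Write $\IC_{<i}=\bigcap_{j<i}\IC_j$ and $\IC_{\ge i}=\bigcap_{j\ge i}\IC_j$.

\begin{proposition}\label{prop:construction}
Suppose that $\IC_0\cap\dots\cap\IC_r=0$. Suppose that for each $i$ there is $s_i\colon\one\to G_i$ in $\Sigma_i$ such that $s_i\La_i$ and $\La_is_i$ vanish modulo $\IC_{\ge i}$. Then the conclusions of Theorem \ref{thm:A} hold. Moreover $\PB_i\in\widehat\TC$, and $\PB_i\in\widehat\IC_k$ for all $k<i$.
\end{proposition}

\begin{proof}
Let $\LB_i$ be the telescope of $\one\to G_i^2\to G_i^4\to\cdots$, with maps $s_i\ot\Id\ot s_i$. Form a triangle
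\[
\QB_i\to\one\to\LB_i\to\QB_i[1].
\]
The maps in the telescope are invertible modulo $\IC_i$, so $\QB_i\in\widehat\IC_i$. After tensoring with $\La_i$ on either side, they vanish modulo $\IC_{\ge i}$. So $\LB_i\La_i$ and $\La_i\LB_i$ lie in $\widehat\IC_{\ge i}$, and hence
\begin{equation}\label{eq:L}
\LB_i\,\widehat\IC_i\subset\widehat\IC_{\ge i},\qquad\widehat\IC_i\,\LB_i\subset\widehat\IC_{\ge i}.
\end{equation}
Define
\begin{equation}\label{eq:P}
\Gamma_i=\QB_0\QB_1\cdots\QB_{i-1},\qquad\PB_i=\Gamma_i\LB_i.
\end{equation}
Both lie in $\widehat\IC_{<i}$. We have triangles $\Gamma_{i+1}\to\Gamma_i\to\PB_i\to\Gamma_{i+1}[1]$. Here $\Gamma_0=\one$, and $\Gamma_{r+1}\simeq0$ because $\IC_{<r+1}=0$. This is condition (3) of Definition \ref{def:diag}.

Since $\IC_{<i}\IC_{\ge i}=0$, equation \eqref{eq:L} gives $\PB_i\widehat\IC_i=0$. An object lying in every $\widehat\IC_k$ is thus killed by every $\PB_k$, and hence by $\one$. So $\bigcap_k\widehat\IC_k=0$.

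Now consider $\La_i\PB_i=(\La_i\Gamma_i)\LB_i$. It lies in $\widehat\IC_{<i}$ because of the factor $\Gamma_i$. It lies in $\widehat\IC_{\ge i}$ by \eqref{eq:L}. So it is zero, and $\widehat\IC_i\PB_i=0$ as well. This gives condition (2). For $i<j$ we have $\PB_j\in\widehat\IC_i$, which gives condition (1).

Finally, suppose $\PB_i\simeq0$. Proposition \ref{prop:reduced}, applied to the other eigenmaps, gives $\bigcap_{j\ne i}\IC_j=0$. So these eigenmaps satisfy (PD1), and $\{\al_0,\dots,\al_r\}$ is not a prespectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:invertible}, $\bigcap_j\IC_j=0$ and Lemma \ref{lem:retract} applies to $\TC$. Choose $e\colon C\La_i\to\one$ in $\TC$ with $\La_ie$ a split epimorphism. The map $s'\colon\one\to\Cone(e)$ lies in $\Sigma_i$, and $\La_is'=0$. The mirror image argument gives $s''\in\Sigma_i$ with $s''\La_i=0$. By Lemma \ref{lem:nil}(1), Proposition \ref{prop:construction} applies with $s_i=s'\ot s''$.
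\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:reduced}, (1) implies (2), and (2) implies $\bigcap_j\IC_j=0$. Assume the latter, and number the eigenmaps by weakly decreasing rank. Proposition \ref{prop:units} and its mirror image give $s',s''\in\Sigma_i$ such that $s'\La_i$ and $\La_is''$ vanish modulo $\IC_{\ge i}$. Apply Proposition \ref{prop:construction} with $s_i=s'\ot s''$.
\end{proof}

\section{Bounded above complexes}\label{sec:bounded}

We adopt the setting and the numbering of Theorem \ref{thm:C}. We work in $\AC=\KC(\BC^\oplus)$, with the direct sum tensor product. This category has countable sums. We identify $\KC^-(\BC)$ and $\KC^-(\BC^\oplus)$ with their essential images, which are full triangulated monoidal subcategories. The letter $\CC$ denotes either of them.

\subsection{Periodic convolutions}

We use simultaneous simplification \cite[\S4.5]{EH} in the following form. Consider a direct sum convolution with layers $Y_0,Y_1,\dots$, in which every component of the differential between different layers lowers the index. If $Y_n\simeq Y_n'$ for all $n$, then it is homotopy equivalent to a convolution of the same kind with layers $Y_n'$.

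\begin{lemma}\label{lem:periodic}
Let $g=\one[\delta](b)$ with $\delta\ge0$, and with $\delta>0$ if $\CC=\KC^-(\BC)$. Let $d\colon Y\to gY$ be a chain map in $\AC$ such that the telescope of $Y\to gY\to g^2Y\to\cdots$, with maps $g^nd$, is contractible. If $X\in\AC$ and $X\Cone(d)\in\CC$, then $XY\in\CC$.
\end{lemma}

\begin{proof}
The telescope $T$ is the union of the degreewise split subcomplexes
\[
T_n=\Cone\Big(\bigoplus_{k<n}g^kY\to\bigoplus_{k\le n}g^kY\Big).
\]
Here $T_0=Y$ and $T_{n+1}/T_n\cong g^n\Cone(d)$. So $Y[1]\simeq T/T_0$ is a convolution of the above kind, with layers $g^n\Cone(d)$. Choose a bounded above complex $Z\simeq X\Cone(d)$, over $\BC$ or $\BC^\oplus$ as appropriate. Then $XY[1]$ is equivalent to a convolution with layers $Z[n\delta](nb)$, $n\ge0$. This is bounded above. If $\delta>0$, only finitely many layers contribute to each homological degree.
\end{proof}

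It follows that $\CC$ is thick in $\AC$. Indeed, suppose $Y\oplus Y'\in\CC$. The cone of its endomorphism $0\oplus\Id$ is $Y\oplus Y[1]$, which therefore lies in $\CC$. Now apply the lemma to the zero map $Y\to Y[2]$. In particular $\TC\subset\KC^-(\BC)$, and $\gen F$ is the same whether formed in $\CC$ or in $\AC$.

\subsection{Determinants}

For a quotient $\UC$ of $\TC$ by an ideal, put
\[
R(\UC)=\bigoplus_{a,b}\Hom_\UC(\one,\one[a](b)).
\]
By naturality of the braiding, this ring is graded commutative with respect to the homological degree $a$. Morphisms between scalars are matrices with homogeneous entries in $R(\UC)$.

\begin{lemma}\label{lem:det}
Let $y\colon V\to W$ be a morphism between scalars in $\UC$. If $\rk V\ne\rk W$, then $(\Cone(y))=\UC$. If $\rk V=\rk W$, then there is a morphism $d\colon\one\to\one[\delta](b)$ in $\UC$, with $\delta=\deg V-\deg W$, such that $(\Cone(d))=(\Cone(y))$.
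\end{lemma}

\begin{proof}
Let $R$ be the ring attached to any quotient of $\UC$, and let $N$ be the ideal generated by its homogeneous nilpotent elements. Any finite subset of $N$ generates a nilpotent ideal. The ring $R/N$ is commutative, since for odd $x,x'$ we have $xx'-x'x=(2x)x'$ and $(2x)^2=0$.

If a non-square matrix over $R$ is invertible, then $R/N=0$, and so $R=0$. Applied to $\UC/(\Cone(y))$, this gives the first claim.

If $y$ is square, let $d$ be its determinant, with the factors of each term multiplied in some fixed order. It is homogeneous of the stated degree. Invertibility of $y$ and of $d$ can be tested modulo $N$. So in each quotient of $\UC$, one of them is invertible exactly when the other is. Apply this to the quotients by $(\Cone(y))$ and by $(\Cone(d))$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $\VC$ be an additive $\BC$-module category, and let $M\in\KC^-(\VC)$. If $\La_iM\simeq0\simeq\La_jM$ and $p_{\la_i}\ne p_{\la_j}$, then $M\simeq0$.
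\end{lemma}

\begin{proof}
Let $\UC$ be the quotient of $\TC$ by the thick subcategory generated by $\IC_i$ and $\IC_j$, which is an ideal. The functor $X\mapsto XM$ descends to $\UC$. The matrix $y=\al_j^{-1}\circ\al_i$ is invertible over $R=R(\UC)$.

Let $R_+$ be the ideal generated by the elements of positive homological degree. Suppose $R_+\ne R$. Then $R/R_+$ is concentrated in degrees $\le0$, so its degree zero part is a nonzero commutative quotient ring of $R$. Over this ring $y$ is block diagonal, with one block for each homological degree. Each block is invertible, and hence square. This contradicts $p_{\la_i}\ne p_{\la_j}$.

So $1\in R_+$. This says that, in $\UC$, the object $\one$ is a summand of a finite sum $U$ of shifts $\one[a](b)$ with $a>0$. Then $M$ is a summand of $U^nM$ in $\KC^-(\VC)$, for every $n$. The top degree of $U^nM$ tends to $-\infty$. Therefore $\Hom(v[k],M)=0$ for all $v\in\VC$ and $k\in\Z$. A bounded above complex with this property is contractible: one constructs a contracting homotopy by descending induction on the degree.
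\end{proof}

Taking $\VC=\BC^\oplus$ proves Theorem \ref{thm:C}(3).

\subsection{Boundedness of the projections}

\begin{lemma}\label{lem:cancel}
Suppose that $\TC$ is reduced, and let the $\PB_i$ be given by Theorem \ref{thm:B}. Let $k<i$. If $\CC=\KC^-(\BC)$, assume that $(\rk\la_k,\deg\la_k)\ne(\rk\la_i,\deg\la_i)$. Then for all $X\in\AC$,
\[
X\La_k\PB_i\in\CC\quad\Longrightarrow\quad X\PB_i\in\CC.
\]
\end{lemma}

\begin{proof}
The functor $Z\mapsto Z\PB_i$ descends to an exact functor $\Phi\colon\TC/\IC_i\to\AC$, which commutes with left multiplication by $\TC$. The objects $Z$ with $X\Phi(Z)\in\CC$ form a thick subcategory which is stable under scalars and contains $\La_k$. As $\TC/\IC_i$ is affine, it contains $(\La_k)$. Apply Lemma \ref{lem:det} to $y=\al_i^{-1}\circ\al_k$, whose cone is $\La_k$. If the ranks differ, then $\one\in(\La_k)$ and we are done.

Otherwise we get $d\colon\one\to g=\one[\delta](b)$ with $(\Cone(d))=(\La_k)$. Here $\delta=\deg\la_k-\deg\la_i$ is as required in Lemma \ref{lem:periodic}, and $X\Cone(\Phi(d))\in\CC$. It remains to show that the telescope $T$ of $\Phi(d)\colon\PB_i\to g\PB_i$ vanishes.

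By the mirror image of Lemma \ref{lem:nil}, the objects $Z\in\TC/\IC_i$ with $Zd^N=0$ for some $N$ form an ideal containing $\Cone(d)$. So $\La_kd^N=0$ for some $N$, and therefore $\La_kT\simeq0$. Since $\PB_i\in\widehat\IC_k$, we get $\PB_iT\simeq0$. For $j\ne i$ we have $\PB_jT\simeq0$, because $\PB_j\PB_i\simeq0$. Hence $T\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Necessity follows from Proposition \ref{prop:reduced}, and the claim about invertible $F$ from Propositions \ref{prop:reduced} and \ref{prop:invertible}. Suppose that $\TC$ is reduced, and put $\CC=\KC^-(\BC^\oplus)$. We show that $\PB_i\in\CC$, by descending induction on $i$.

The complex $X=\La_0\cdots\La_{i-1}\in\CC$ is an iterated extension of the $X\PB_j$. These vanish for $j<i$, since $X\in\IC_j$. They lie in $\CC$ for $j>i$, by induction. So $X\PB_i\in\CC$. Now remove the factors $\La_{i-1},\dots,\La_0$ one at a time, using Lemma \ref{lem:cancel}.
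\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Suppose there is a tight diagonalization. If $\La_iM\simeq0\simeq\La_jM$ with $i\ne j$ and $M\in\KC^-(\BC^\oplus)$, then $M\simeq\PB_i\PB_jM\simeq0$. Conversely, assume that there are no common eigenobjects in $\KC^-(\BC^\oplus)$.

\emph{Step 1: $\TC$ is reduced.} Let $X\in\bigcap_j\IC_j$. We claim that $WX\simeq0$ for every word $W$ in the eigencones with no repeated index, and argue by descending induction on the length. If $W$ omits no index, this is (PD1). If it omits only $j$, then $W\La_j\simeq0$ by (PD1), so $W\IC_j=0$. If it omits two indices $i\ne j$, then $\La_iWX\simeq0\simeq\La_jWX$ by induction, so $WX\simeq0$ by hypothesis. The empty word gives $X\simeq0$. So $\TC$ is reduced by Proposition \ref{prop:reduced}, and part (1) provides $\PB_i\in\KC^-(\BC^\oplus)$.

\emph{Step 2: reordering.} A \emph{block} is a maximal interval of indices on which $(\rk\la_i,\deg\la_i)$ is constant. Reorder the eigenmaps within blocks, and let $\PB_i'$ be the projection for $\al_i$ constructed from the new order. For $i\ne j$, the complex $\PB_i\PB_j'$ is killed on the left by $\La_i$. It is also killed by $\La_j$, since $\La_j\PB_i\in\widehat\IC_j$. So it is zero, and $\PB_i\simeq\PB_i\PB_i'\simeq\PB_i'$. Thus, for two distinct indices $i,j$ in one block, we may always assume that $i$ comes first. In particular
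\begin{equation}\label{eq:block}
\PB_j\in\widehat\IC_i,\qquad\Hom(\PB_j,\PB_i[n])=0\quad\text{for all }n.
\end{equation}
To see the second claim, let $i<j$, and let $\varepsilon\colon\Gamma_j\to\one$ be the canonical map. Its cone is an iterated extension of the $\PB_k$ with $k<j$, so $\varepsilon\PB_j$ is invertible. The object $\Gamma_j$ is an iterated extension of the $\PB_k$ with $k\ge j$, so $\Gamma_j\PB_i\simeq0$. For $f\colon\PB_j\to\PB_i[n]$, the composite $f\circ(\varepsilon\PB_j)$ factors through $\Gamma_j\PB_i[n]$. Hence $f=0$.

\emph{Step 3: the $\PB_i$ lie in $\CC=\KC^-(\BC)$.} We use descending induction on the blocks. Let $\{p,\dots,q\}$ be a block, and let $E=\Cone(\Gamma_{q+1}\to\Gamma_p)$. This is an iterated extension of $\PB_p,\dots,\PB_q$, so by \eqref{eq:block} it is their direct sum. Put $X=\La_0\cdots\La_{p-1}$. Since $X\PB_j\simeq0$ for $j<p$, we have $X\Gamma_p\simeq X\in\CC$. By induction $\Gamma_{q+1}\in\CC$. Hence $XE\in\CC$. As $\CC$ is thick, $X\PB_i\in\CC$ for $p\le i\le q$. The factors of $X$ belong to earlier blocks, so Lemma \ref{lem:cancel} removes them.

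\emph{Step 4: the diagonalization is tight.} Let $M\in\KC^-(\VC)$. If $\PB_iM\simeq M$, then $\La_iM\simeq0$. Conversely, suppose $\La_iM\simeq0$. The action extends to an action of $\AC$ on $\KC(\VC^\oplus)$ which preserves countable sums. So $\widehat\IC_iM=0$. Let $j\ne i$. If $j$ is in the block of $i$, then $\PB_jM\simeq0$ by \eqref{eq:block}. Otherwise $p_{\la_i}\ne p_{\la_j}$. The complex $\PB_jM\in\KC^-(\VC)$ is killed by $\La_j$, and also by $\La_i$, since $\La_i\PB_j\in\widehat\IC_i$. So it vanishes by Lemma \ref{lem:disjoint}. Therefore $M\simeq\PB_iM$.
\end{proof}

\end{document}
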